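\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\half}[1]{\lfloor\frac{#1}{2}\rfloor}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the upper bound theorem for the\\
  Minkowski sum of two convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Karavelas and Tzanaki that
  determines how many faces of each dimension the Minkowski sum of two
  convex $d$-polytopes can have, given their numbers of vertices. The
  cases of equality are included. The upper bound follows from
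  Stanley's classical formula for the $h$-vector, by setting the
  variables of one summand equal to zero.

  The bound is attained by an explicit pair. Take two cyclic polytopes
  with vertices on disjoint arcs of the moment curve, and, if $d$ is
  odd, reflect one of them in the origin. The verification rests on
  Rolle's theorem.

  \bigskip\noindent
  \textit{Key words:} discrete geometry, Minkowski sum, convex
  polytopes, Upper Bound Theorem, moment curve

  \medskip\noindent
  \textit{2020 MSC:} 52B05, 52B11, 05E45
\end{abstract}

\section{Introduction}

The Minkowski sum of two convex polytopes $P_1,P_2\subset\E^d$ is the
polytope $P_1\oplus P_2=\{p_1+p_2\mid p_1\in P_1,\ p_2\in P_2\}$.
Throughout, $d\ge2$, each $P_j$ is $d$-dimensional with $n_j\ge d+1$
vertices, and $n=n_1+n_2$. We ask for the largest possible number
$f_k(P_1\oplus P_2)$ of $k$-faces of the sum.

For polygons the answer is $n$. Fukuda and Weibel \cite{FW} answered
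the question for $d=3$, and for $k\le\half{d}-2$ in higher
dimensions. Karavelas and Tzanaki \cite{KT} answered it in general.
They proved that, for $1\le k\le d$, the maximum of
$f_{k-1}(P_1\oplus P_2)$ is
\begin{equation}\label{eq:Phi}
  \Phi_k=f_k(C_{d+1}(n))-\sum_{i=0}^{\half{d+1}}\binom{d+1-i}{k+1-i}
  \left(\binom{n_1-d-2+i}{i}+\binom{n_2-d-2+i}{i}\right),
\end{equation}
where $C_{d+1}(n)$ is the cyclic $(d+1)$-polytope on $n$ vertices.
They work with the Cayley polytope $P$, a $(d+1)$-polytope having
$P_1$ and $P_2$ as parallel facets, and adapt McMullen's proof of the
Upper Bound Theorem \cite{McM}. After perturbing $P$ and adding two
vertices, they compare shellings of several complexes and of their
vertex links, and arrive at a recurrence for an $h$-vector. Their
extremal examples in odd dimensions depend on two small parameters
and on the asymptotics of a determinant.

Adiprasito and Sanyal \cite{AS} then solved the problem for any number
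of summands; a geometric proof was later given in \cite{KT2}. The
treatment of two summands in \cite[Theorem~5.5]{AS} is the closest
predecessor of ours, since it is algebraic and also exploits the
sphere $\partial P$. It is an application of the relative
Stanley--Reisner theory of that paper, which is built on face modules,
local cohomology and a relative version of Schenzel's formula. For
tightness, \cite{AS} draws on a construction of Matschke, Pfeifle and
Pilaud \cite[Theorem~2.6]{MPP}, in which the parameters are clustered
and a continuity argument is applied.

In this paper we shorten both halves of the proof. From \cite{KT} we
keep the Cayley polytope, the notion of bineighborliness, and the plan
of bounding the two halves of an $h$-vector separately. The bounds of
Lemmas \ref{lem:low} and \ref{lem:high} are also theirs, but we use no
result of \cite{KT}, \cite{AS} or \cite{MPP}. The two changes are the
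following.
\begin{enumerate}
\item We triangulate all of $\partial P$, \emph{including the facets
    $P_1$ and $P_2$}, without new vertices. This gives a sphere and two
  balls of the \emph{same} dimension, so Stanley's formula for the
  $h$-vector \cite{St75} applies to all three with the same linear
  forms. One restriction map then yields the main inequality. No
  perturbation, vertex links, recurrence or relative theory are needed.
\item We attain the bound with a cyclic polytope and $(-1)^d$ times
  another one. Any two separated sets of parameters will do, so there
  are no limits to take and no determinants to estimate.
\end{enumerate}

Section \ref{sec:prelim} recalls the two classical facts about
$h$-vectors that we use; the Appendix proves each of them in one
paragraph, in the generality we need. Section \ref{sec:cayley} sets up
the triangulation. Sections \ref{sec:ub} and \ref{sec:lb} contain the
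upper bound and the construction, and Section \ref{sec:concl} closes
with a question.

\section{Definitions and preliminaries}\label{sec:prelim}

We identify a simplex with its vertex set, and write
\[
  m=\half{d+1},\qquad m'=\half{d}=d-m,\qquad
  b_i(N)=\binom{N-d-2+i}{i}\quad(N\ge d+1).
\]
Thus $b_i(N)$ counts the monomials of degree $i$ in $N-d-1$ variables;
in particular $b_0(N)=1$.

For a finite family $\Y$ of sets, let $f_{k-1}(\Y)$ be the number of
its members of size $k$. The numbers $h_0(\Y),\ldots,h_{d+1}(\Y)$ are
defined by
\begin{equation}\label{eq:fh}
  f_{k-1}(\Y)=\sum_{i=0}^{k}\binom{d+1-i}{k-i}h_i(\Y),
  \qquad 0\le k\le d+1.
\end{equation}
This linear system is triangular, so $f_{-1},\ldots,f_{l-1}$ and
$h_0,\ldots,h_l$ determine each other for every $l$. By Vandermonde's
convolution,
\begin{equation}\label{eq:vdm}
  \binom{N}{k}=\sum_{i=0}^{k}\binom{d+1-i}{k-i}b_i(N).
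\end{equation}

Let $\Delta$ be a simplicial $d$-sphere or $d$-ball, and let
$\Delta^\circ$ be its set of interior faces. For a sphere this is all
of $\Delta$, the empty face included. For a ball it is
$\Delta\setminus\partial\Delta$, which omits the empty face.

\begin{theorem}[Dehn--Sommerville equations \cite{Mac}]\label{thm:DS}
  For $0\le i\le d+1$, we have $h_{d+1-i}(\Delta)=h_i(\Delta^\circ)$.
\end{theorem}

For example, any $m$ vertices of $C=C_{d+1}(n)$ form a face, so
\eqref{eq:vdm} and Theorem \ref{thm:DS} give
\begin{equation}\label{eq:cyclic}
  h_i(\partial C)=h_{d+1-i}(\partial C)=b_i(n),\qquad 0\le i\le m.
\end{equation}

Now label the vertices of $\Delta$ by a set $W$ of positive integers,
and put
\[
  R(W)=\R[x_w\mid w\in W]\,/\,(\theta_0,\ldots,\theta_d),
  \qquad\text{where}\quad\theta_a=\sum_{w\in W}w^a x_w .
\]
The coefficients of the forms $\theta_a$ make up a Vandermonde matrix,
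any $d+1$ columns of which are independent. Hence $R(W)$ is a
polynomial ring in $|W|-d-1$ variables, and its part of degree $i$ has
dimension $b_i(|W|)$. The \emph{support} of a monomial is the set of
indices of the variables that divide it. Let $I(\Delta)$ be the ideal
of $R(W)$ spanned by the classes of the monomials whose support is not
a face of $\Delta$. Stanley's formula says that $h_i(\Delta)$ is the
dimension of $R(W)/I(\Delta)$ in degree $i$. Writing $I_i(\Delta)$ for
the part of $I(\Delta)$ of degree $i$, we state it as follows.

\begin{theorem}[Stanley \cite{St75}; see {\cite[Chapters II and III]{St96}}]
  \label{thm:St}
  For $0\le i\le d+1$,
  \[
    h_i(\Delta)=b_i(|W|)-\dim I_i(\Delta).
  \]
  In particular, $0\le h_i(\Delta)\le b_i(|W|)$.
\end{theorem}

\section{Cayley polytopes and their triangulations}\label{sec:cayley}

Place $P_1$ at height $x_{d+1}=0$ and $P_2$ at height $x_{d+1}=1$ in
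$\E^{d+1}$. Their convex hull is the \emph{Cayley polytope} $P$. Its
vertex set $V$ is the disjoint union of the vertex sets $V_1$ of $P_1$
and $V_2$ of $P_2$. A subset of $V$, or a face of $P$, is
\emph{mixed} if it meets both $V_1$ and $V_2$. All facets of $P$ other
than $P_1$ and $P_2$ are mixed.

The hyperplane $x_{d+1}=\frac12$ avoids $V$, meets exactly the mixed
faces, and cuts $P$ in a copy of $\frac12(P_1\oplus P_2)$. Therefore
\begin{equation}\label{eq:cayley}
  f_{k-1}(P_1\oplus P_2)=\text{the number of mixed $k$-faces of $P$},
  \qquad 1\le k\le d.
\end{equation}

\begin{definition}
  The polytope $P$ is \emph{$l$-neighborly} (resp.,
  \emph{$l$-bineighborly}) if every subset (resp., every mixed subset)
  of $V$ of size at most $l$ is the vertex set of a simplex that is a
  face of $P$. It is \emph{generic} if all its mixed facets are
  simplices.
\end{definition}

We do not assume that $P$ is generic. Instead, we fix a triangulation
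$\Sigma$ of the boundary complex of $P$ with vertex set $V$, for
instance a pulling triangulation. It is a $d$-sphere. Let $T_j$
consist of the faces of $\Sigma$ contained in $V_j$. Since $P_j$ is a
facet of $P$, the complex $T_j$ triangulates $P_j$, and so is a
$d$-ball. Put
\[
  \F=\Sigma\setminus(T_1\cup T_2),\qquad
  \K=\Sigma\setminus(T_1^\circ\cup T_2^\circ).
\]
Thus $\F$ is the set of mixed faces of $\Sigma$. The two balls share
only the empty face. As in \cite{KT}, we compensate for it by the
convention $f_{-1}(\F)=-1$, so that \eqref{eq:fh} gives
\begin{equation}\label{eq:hF}
  h_i(\F)=h_i(\Sigma)-h_i(T_1)-h_i(T_2),\qquad 0\le i\le d+1.
\end{equation}

\begin{lemma}\label{lem:tri}
  For $1\le k\le d$ we have $f_{k-1}(P_1\oplus P_2)\le f_k(\F)$, with
  equality if and only if the mixed $k$-faces of $P$ are exactly the
  $k$-simplices in $\F$. If $P$ is generic, then $\K$ is the set of
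  faces of $P$ other than $P$, $P_1$ and $P_2$, and $\F$ is the set of
  mixed ones among them.
\end{lemma}

\begin{proof}
  A mixed $k$-face of $P$ is a union of $k$-simplices of $\Sigma$.
  These have the same affine hull as the face, so they are mixed, and
  they lie in no other $k$-face. With \eqref{eq:cayley}, this proves
  the first claim. Every face other than $P$, $P_1$ and $P_2$ lies in
  a mixed facet. So if $P$ is generic, all these faces are simplices,
  and $\Sigma$ subdivides none of them.
\end{proof}

\section{Upper bounds}\label{sec:ub}

We bound $h_i(\F)$ first for $i\le m$, and then for $i>m$. The next
lemma is the main step. Restriction of face rings is familiar from
Stanley's monotonicity theorem \cite{St93}; here we apply it to the
ideals, and to two subcomplexes at once.

\begin{lemma}\label{lem:low}
  For $0\le i\le m$,
  \[
    h_i(\F)\le b_i(n)-b_i(n_1)-b_i(n_2).
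  \]
  These are all equalities if and only if $\F$ contains every mixed
  set of size at most $m$.
\end{lemma}

\begin{proof}
  Label $V$ by $1,\ldots,n$. Setting the variables outside $V_j$ equal
  to zero takes the forms $\theta_a$ of $V$ to those of $V_j$. Doing
  so for $j=1$ and $j=2$ defines a degree-preserving linear map
  \[
    \pi\colon R(V)\longrightarrow R(V_1)\times R(V_2).
  \]
  Let $\mu$ be a monomial whose support lies in $V_1$ and is not a
  face of $T_1$. This support is non-empty and is not a face of
  $\Sigma$, so $\mu\in I(\Sigma)$ and $\pi(\mu)=(\mu,0)$. The same
  holds with the two sides exchanged. Hence $\pi(I_i(\Sigma))$
  contains $I_i(T_1)\times I_i(T_2)$, and
  \[
    \dim I_i(\Sigma)\ge\dim I_i(T_1)+\dim I_i(T_2).
  \]
  By Theorem \ref{thm:St} and \eqref{eq:hF}, this is the claimed
  inequality.

  By \eqref{eq:fh} and \eqref{eq:vdm}, equality for all $i\le m$ means
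  that $f_{k-1}(\F)=\binom{n}{k}-\binom{n_1}{k}-\binom{n_2}{k}$ for
  all $k\le m$. For $k=0$ this is our convention, and for $k\ge1$ the
  right-hand side counts the mixed sets of size $k$.
\end{proof}

\begin{lemma}\label{lem:high}
  For $0\le i\le m'$,
  \[
    h_{d+1-i}(\F)\le b_i(n).
  \]
  These are all equalities if and only if $\K$ contains every subset
  of $V$ of size at most $m'$.
\end{lemma}

\begin{proof}
  Relation \eqref{eq:hF} and Theorems \ref{thm:DS} and \ref{thm:St}
  give $h_{d+1-i}(\F)\le h_{d+1-i}(\Sigma)=h_i(\Sigma)\le b_i(n)$.
  Applying Theorem \ref{thm:DS} to all three terms of \eqref{eq:hF},
  we also get
  \[
    h_{d+1-i}(\F)=h_i(\Sigma)-h_i(T_1^\circ)-h_i(T_2^\circ)=h_i(\K).
  \]
  By \eqref{eq:fh} and \eqref{eq:vdm}, equality for all $i\le m'$ thus
  means that $f_{k-1}(\K)=\binom{n}{k}$ for all $k\le m'$.
\end{proof}

Since $m+m'=d$, the two lemmas bound each of
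$h_0(\F),\ldots,h_{d+1}(\F)$ exactly once. It remains to add up.

\begin{theorem}\label{thm:ub}
  Let $d\ge2$, let $P_1,P_2\subset\E^d$ be $d$-polytopes with $n_1$
  and $n_2$ vertices, and let $P$ be their Cayley polytope. With
  $\Phi_k$ as in \eqref{eq:Phi},
  \[
    f_{k-1}(P_1\oplus P_2)\le\Phi_k,\qquad 1\le k\le d.
  \]
  The cases of equality are as follows.
  \begin{enumerate}
  \item Let $1\le l\le\half{d-1}$. The bound is attained for all
    $k\le l$ if and only if $P$ is $(l+1)$-bineighborly.
  \item Let $d$ be even. The bound is attained for all $k$ if and only
    if $P$ is generic and $\frac{d}{2}$-neighborly.
  \item Let $d$ be odd. The bound is attained for all $k$ if and only
    if $P$ is generic and $\frac{d+1}{2}$-bineighborly.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In view of \eqref{eq:cyclic}, Lemmas \ref{lem:low} and
  \ref{lem:high} say that
  $h_i(\F)\le h_i(\partial C)-b_i(n_1)-b_i(n_2)$ for $i\le m$, and
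  $h_i(\F)\le h_i(\partial C)$ for $i>m$. Hence, by Lemma
  \ref{lem:tri} and \eqref{eq:fh},
  \begin{equation}\label{eq:chain}
    f_{k-1}(P_1\oplus P_2)\le f_k(\F)
    =\sum_{i=0}^{k+1}\binom{d+1-i}{k+1-i}h_i(\F)\le\Phi_k .
  \end{equation}

  If $k\le\half{d-1}=m-1$, only indices $i\le m$ occur, and
  \eqref{eq:vdm} shows that $\Phi_k$ is the number of mixed sets of
  size $k+1$. By Lemma \ref{lem:tri}, the bound is then attained
  exactly when each of these sets is the vertex set of a $k$-face of
  $P$. This proves item~1.

  Equality for $k=d$ forces $P$ to be generic, again by Lemma
  \ref{lem:tri}. So, for items 2 and 3, let $P$ be generic. The first
  inequality in \eqref{eq:chain} is then an equality. The second is an
  equality for all $k$ if and only if all the bounds of Lemmas
  \ref{lem:low} and \ref{lem:high} are attained, since for $k=d$ each
  enters with coefficient $1$. By those lemmas and Lemma
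  \ref{lem:tri}, this means that $P$ is both $m$-bineighborly and
  $m'$-neighborly. For even $d$ we have $m=m'$, and the second
  property implies the first. For odd $d$ we have $m=m'+1$, and the
  first implies the second, because a non-empty set can be made mixed
  by adding at most one vertex.
\end{proof}

This is \cite[Theorem~13]{KT}. There, genericity is a standing
assumption of the section and is not repeated in items 2 and 3. An
example at the end of the next section shows why we state it.

\section{Lower bounds}\label{sec:lb}

Let $\gamma(t)=(t,t^2,\ldots,t^d)$. Choose sets $A_1,A_2\subset\R$ of
sizes $n_1,n_2\ge d+1$ with $\max A_1<\min A_2$, for instance
$\{1,\ldots,n_1\}$ and $\{n_1+1,\ldots,n\}$, and put
\begin{equation}\label{eq:pair}
  P_1=\conv\gamma(A_1),\qquad P_2=(-1)^d\conv\gamma(A_2).
\end{equation}
These are cyclic, hence $\half{d}$-neighborly, $d$-polytopes with
$n_1$ and $n_2$ vertices. We identify $V_j$ with $A_j$. The affine
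functions on $\E^{d+1}$ correspond to the pairs $(p,c)$, where $p$ is
a polynomial of degree at most $d$ and $c\in\R$, in such a way that
the value at a vertex $t$ of $P$ is
\begin{equation}\label{eq:values}
  p(t)\quad\text{if }t\in A_1,\qquad\qquad
  (-1)^d\,(p(t)-c)\quad\text{if }t\in A_2.
\end{equation}
Indeed, the constant term and the coefficients of $x_1,\ldots,x_d$ are
the coefficients of $p$, and the coefficient of $x_{d+1}$ adds an
arbitrary constant on $A_2$. For $S\subseteq V$ we write
$S_j=S\cap A_j$.

\begin{lemma}\label{lem:generic}
  A mixed set $S$ that lies in a hyperplane has at most $d+1$
  elements. In particular, $P$ is generic.
\end{lemma}

\begin{proof}
  Let $(p,c)\ne(0,0)$ define the hyperplane. Then $p=0$ on $S_1$ and
  $p=c$ on $S_2$, so $p$ is not constant. By Rolle's theorem, $p'$
  vanishes between any two consecutive points of $S_1$, and between
  any two consecutive points of $S_2$. These $|S|-2$ open intervals
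  are disjoint, so $|S|-2\le d-1$.
\end{proof}

For odd $d$ we use the interpolation polynomial familiar from the
proof of the Chebyshev--Markov--Stieltjes inequalities
(cf.~\cite[Section~3.41]{Sz}), with every node doubled.

\begin{lemma}\label{lem:neighborly}
  For even $d$, the polytope $P$ is $\frac{d}{2}$-neighborly. For odd
  $d$, it is $\frac{d+1}{2}$-bineighborly.
\end{lemma}

\begin{proof}
  For each set $S$ in question, we find a pair $(p,c)$ whose values
  \eqref{eq:values} are zero on $S$ and positive on $V\setminus S$.
  Then $S$ is the vertex set of a face, which is a simplex because $P$
  is generic and $|S|\le d$. If $d$ is even and $|S|\le\frac d2$, take
  $p(t)=\prod_{s\in S}(t-s)^2$ and $c=0$, as in \cite{FW}.

  Let $d$ be odd, and let $S$ be mixed, of size $r\le\frac{d+1}{2}$.
  Take $c=1$, and let $p$ be the Hermite interpolation polynomial, of
  degree at most $2r-1\le d$, with
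  \[
    p=0\ \text{ on }S_1,\qquad p=1\ \text{ on }S_2,\qquad
    p'=0\ \text{ on }S.
  \]
  We must show that $p>0$ on $A_1\setminus S_1$ and $p<1$ on
  $A_2\setminus S_2$. The non-zero polynomial $p'$ vanishes at the $r$
  points of $S$, and in each of the $r-2$ intervals of the previous
  proof. Its degree is at most $2r-2$, so these zeros are simple and
  there are no others. They are therefore alternately local minima and
  local maxima of $p$.

  The zeros $u=\max S_1$ and $v=\min S_2$ are consecutive, and
  $p(u)<p(v)$, so $u$ is a local minimum and $v$ a local maximum. By
  alternation, all points of $S_1$ are local minima, and all points of
  $S_2$ are local maxima. The zeros of $p'$ cut $(-\infty,v)$ into
  intervals on which $p$ is strictly monotone, and each of these
  intervals has an endpoint in $S_1$. Hence $p>0$ on
  $(-\infty,v)\setminus S_1$. In the same way, $p<1$ on
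  $(u,\infty)\setminus S_2$. Since $A_1\subset(-\infty,v)$ and
  $A_2\subset(u,\infty)$, we are done.
\end{proof}

Lemmas \ref{lem:generic} and \ref{lem:neighborly} verify the
conditions in items 2 and 3 of Theorem \ref{thm:ub}. We have thus
proved that the bounds are tight.

\begin{theorem}\label{thm:lb}
  For all $d\ge2$ and $n_1,n_2\ge d+1$, the cyclic $d$-polytopes
  \eqref{eq:pair} satisfy
  \[
    f_{k-1}(P_1\oplus P_2)=\Phi_k,\qquad 1\le k\le d.
  \]
\end{theorem}

For even $d$, the polynomial in Lemma \ref{lem:neighborly} works for
any two disjoint sets $A_1$ and $A_2$, separated or not. Every such
pair with generic $P$ therefore attains the bounds, which recovers
\cite[Theorem~14]{KT}. Genericity cannot be dropped here. For $d=2$,
$A_1=\{1,4,5\}$ and $A_2=\{2,3,7\}$, both triangles have a lower edge
of slope $5$, so their sum has five vertices, whereas $\Phi_1=6$.

\section{Summary and open problems}\label{sec:concl}

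Theorems \ref{thm:ub} and \ref{thm:lb} show that $\Phi_k$ is the
maximum of $f_{k-1}(P_1\oplus P_2)$, and that one explicit pair of
cyclic polytopes attains it for all $k$ at once.

It would be interesting to have an equally short proof of the theorem
of Adiprasito and Sanyal for three or more summands. The balls $T_1$
and $T_2$ are then replaced by triangulated Cayley polytopes of
subfamilies. These share vertices, whereas Lemma \ref{lem:low} relies
on $V_1$ and $V_2$ being disjoint.

\appendix

\section{Proofs of the two classical facts}

We recall the standard arguments for the two quoted theorems, to show
that what we use of them is elementary.

\paragraph{Theorem \ref{thm:DS}.}
Relation \eqref{eq:fh} is equivalent to
$\sum_ih_i(\Y)t^i=\sum_{G\in\Y}t^{|G|}(1-t)^{d+1-|G|}$. For
$G\in\Delta$, the Euler characteristic of the link of $G$ shows that
the sum of $(-1)^{d+1-|F|}$ over the faces $F\supseteq G$ is $1$ if
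$G\in\Delta^\circ$, and $0$ otherwise. Hence
\begin{align*}
  \sum_ih_{d+1-i}(\Delta)\,t^i=\sum_{F\in\Delta}(t-1)^{d+1-|F|}
  &=\sum_{F\in\Delta}(-1)^{d+1-|F|}
    \sum_{G\subseteq F}t^{|G|}(1-t)^{d+1-|G|}\\
  &=\sum_{G\in\Delta^\circ}t^{|G|}(1-t)^{d+1-|G|}
   =\sum_ih_i(\Delta^\circ)\,t^i.
\end{align*}

\paragraph{Theorem \ref{thm:St} for shellable complexes.}
This case is all we need. If $\Sigma$ is a pulling triangulation, then
it is isomorphic to the boundary of a simplicial polytope
\cite[Section~5.2]{Gr}, and $T_1$ and $T_2$ are regular triangulations
\cite[Section~4.3]{DRS}, so all three are shellable
\cite[Section~8.2]{Z}. The argument is due to Kind and Kleinschmidt
\cite{KK}.

Let $F_1,\ldots,F_s$ be a shelling of $\Delta$. The faces that first
appear at step $j$ are the sets between some $G_j$ and $F_j$, and
$h_i(\Delta)$ counts the $j$ with $|G_j|=i$ \cite[Section~8.3]{Z}. Put
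$\mu_j=\prod_{w\in G_j}x_w$. For $0\le j\le s$, let $J_j$ be the ideal
of $\R[x_w\mid w\in W]$ spanned by the monomials whose support lies in
none of $F_1,\ldots,F_j$. Then
$J_{j-1}/J_j\cong\mu_j\,\R[x_w\mid w\in F_j]$, with the variables
outside $F_j$ acting as zero. Once those variables are deleted,
$\theta_0,\ldots,\theta_d$ are a basis of the linear forms in the
remaining $d+1$ variables. So $J_{j-1}/J_j$ is a free
$\R[\theta_0,\ldots,\theta_d]$-module on the generator $\mu_j$, and
$J_0/J_s$ is free on $\mu_1,\ldots,\mu_s$. These monomials are thus a
vector space basis of the quotient of $J_0/J_s$ by the forms
$\theta_a$, which is $R(W)/I(\Delta)$. Exactly $h_i(\Delta)$ of them
have degree~$i$.

\end{document}
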